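\documentclass[11pt]{article}
\usepackage{mathptmx}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofs}[1][Proof]{\noindent{\sc #1.}}{\nolinebreak\hfill$\Box$\medskip}

\newcommand{\cale}{\mathcal{E}}
\newcommand{\obf}{\mathcal{O}}
\newcommand{\p}{\ensuremath{\mathrm{P}}}
\newcommand{\pspace}{\ensuremath{\mathrm{PSPACE}}}
\newcommand{\Sel}{\mathit{Sel}}
\newcommand{\Jury}{\mathit{Jury}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{Complexity Can Shield Typical Sequential Elections\\from Online Voter Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
In online control by deleting voters, a chair watches $n$ ballots arrive and must decide on the spot which of them to discard. This problem can be $\pspace$-complete, but worst-case hardness does not limit what the chair can do in a typical election. We prove that complexity can also protect typical elections. Assuming indistinguishability obfuscation and injective one-way functions, we construct a neutral election system, with a polynomial-time winner problem and a trusted setup, in which no polynomial-time chair who deletes $n^{1-\delta}$ voters online can change the probability of any outcome by more than $n^{-\Omega(\delta)}$. This holds for every $\delta>0$, for independent ballots from any common distribution, and even with only two candidates. With subexponentially secure one-way functions, $n/\mathrm{polylog}(n)$ deletions can be tolerated. The protection is purely computational, and it exists only online. We show that in an evenly divided two-candidate electorate, every neutral system with an easy winner problem can be controlled with $O(\sqrt n)$ deletions, both by an unbounded online chair and by a polynomial-time chair who sees all the ballots in advance. In the language of collective coin flipping, Aspnes's square-root barrier for adversaries that hide coins does not apply to efficient adversaries.
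\end{abstract}

\section{Introduction}

Elections are used to make joint decisions among people and among software agents, and whoever handles the ballots is in a position to lose some of them. Bartholdi, Tovey, and Trick~\cite{BTT92} proposed computational complexity as a defense against such \emph{control} by an election's chair. Their hope was that a chair who could change the outcome in principle might be unable to work out how.

Hemaspaandra, Hemaspaandra, and Rothe~\cite{HHR17} brought this idea to sequential elections, where the chair must act on each ballot before seeing the next. They constructed election systems with polynomial-time winner problems for which online control by deleting voters is $\pspace$-complete, even with two candidates. There are related results for online manipulation and bribery~\cite{HHR14,HHR22} and for equilibria of sequential voting~\cite{Elk26}. All of these concern worst-case instances. The authors of~\cite{HHR17} accordingly asked for a typical-case analysis of online control, and for models in which the future voters are not assumed to be hostile. Behind this lies the question that motivates the whole area: Can complexity actually keep a chair from steering an election?

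Earlier work gives good reasons for doubt. Manipulation is easy on a noticeable share of elections under very general conditions~\cite{CS06,FKKN11,MR15}. One-way functions can make some instances of manipulation hard~\cite{EL05}, but those instances have specially prepared ballots. For a broad class of systems, close random elections with $n$ voters can be swung by about $\sqrt n$ vote operations~\cite{Xia12}. The theory of collective coin flipping~\cite{BL85} shows that this square root is hard to escape. Up to logarithmic factors, $\sqrt n$ adaptive corruptions defeat every full-information protocol~\cite{LSS89,KKR18,HK20}. Etesami, Mahloujifar, and Mahmoody~\cite{EMM20} even give a \emph{polynomial-time} online attack. For any event of probability $\alpha$ in a product space with $n$ coordinates, it forces the event with probability $1-\epsilon$, in time $\mathrm{poly}(n/(\alpha\epsilon))$, by replacing $O(\sqrt{n\ln(1/(\alpha\epsilon))})$ coordinates. So complexity offers no protection against an attacker who can rewrite ballots.

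The work closest to ours is that of Aspnes~\cite{Asp98}, whose adversary is exactly a chair who deletes voters online. He proved that withstanding $k$ hidden coins requires $\Omega(k^2)$ coins, even if the game can tell which coins were hidden. His adversary is computationally unbounded. To our knowledge, it was not known whether an efficient one can always do as well.

Our main result (Theorem~\ref{thm:main}) is that it cannot, if indistinguishability obfuscation and injective one-way functions exist. We construct a neutral election system in which an efficient online chair with $n^{1-\delta}$ deletions has almost no effect on the distribution of the winner. The result covers constructive and destructive goals alike. The voters simply cast independent ballots from a common distribution, which the chair may know and the designer need not know. No voter keeps a secret or speaks twice, and there is no timing assumption of the kind used with verifiable delay functions~\cite{BBBF18}. Like the systems of~\cite{HHR17}, ours is built for the purpose and reads a program from the names in its input. The program must be generated honestly before the election, after which it is public.

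We also show that the main features of this result are forced. An unbounded online chair controls every neutral system with $O(\sqrt n)$ deletions (Corollary~\ref{cor:general}). It follows that a shield requires both a complexity assumption and a system that is not anonymous. With two candidates, an efficient \emph{non-online} chair also succeeds with $O(\sqrt n)$ deletions (Theorem~\ref{thm:offline}). Thus the gap between online and standard control, which~\cite{HHR17} established for worst-case decision problems, also appears in what an efficient chair can achieve in random elections.

Our proofs borrow several tools. We use the punctured programming of Sahai and Waters~\cite{SW14}. The idea of planting an undetectable defect at a random place in an obfuscated program and then spreading it is due to Bitansky, Paneth, and Rosen~\cite{BPR15}; Garg, Pandey, and Srinivasan~\cite{GPS16} showed how to do so with polynomial loss. Our juries are chosen using Parvaresh--Vardy codes~\cite{PV05}, decoded as by Guruswami, Umans, and Vadhan~\cite{GUV09}. The non-online attack uses Marton's coupling~\cite{Mar86}, made efficient by sampling in the spirit of~\cite{EMM20}.

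\section{Motivation}

This section is informal, and the proofs do not depend on it.

Suppose that agents send signed ballots, one after another, through a relay. The relay can read a ballot and drop it, but cannot forge one. If there are two candidates and the electorate is evenly divided, then under majority rule a few times $\sqrt n$ dropped ballots will almost surely decide the election.

One might count only the ballots of a small secret jury, which blind deletions would rarely hit. But the election system is public. The relay can run it on invented elections, discover whose ballots matter, and attack those voters. One might then dismiss a jury as soon as it is attacked and call up a replacement. But the relay can invent elections in which the first jury is dismissed, and so discover the replacement too. By Aspnes's theorem, some process of this kind must eventually succeed. All that we can hope for is to make it slow.

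We do so as follows. The election is divided into many sessions. Each starts with a jury of level $0$, and whenever a jury is attacked, a jury of the next level takes over. A session that ends at level $j$ is counted \emph{only if some later session also reaches level $j$}. Few sessions are lost in this way, since the levels of the lost ones strictly decrease. However, to discover a jury of level $j$, the relay must now invent a later session in which it defeats juries of levels $0,\ldots,j-1$. These will be new juries, which it must first discover. The cost of discovery therefore obeys the recurrence $T(j)=1+T(0)+\cdots+T(j-1)$, and so doubles with each level. (A similar doubling arises from nested rewinding in concurrent zero knowledge~\cite{DNS04}.) Unless the relay exhausts all the levels, it spoils too few juries to matter.

The relay holds the system's code, and so is not confined to running it. Most of our work goes into showing that the code does not help.

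\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$, and $\log$ is to base $2$. A function of $n$ is \emph{negligible} if it is $n^{-\omega(1)}$. \emph{Efficient} means computable by randomized circuits of size polynomial in $n$. Two sequences of distributions are \emph{indistinguishable}, written $\approx$, if every efficient test accepts them with probabilities whose difference is negligible. The \emph{distance} between two distributions is their total variation distance.

\subsection{Online Voter Control in Random Sequential Elections}

An election $(C,V)$ consists of a candidate set $C$ and a list $V$ of voters, each having a name and a ballot, which is a linear order on $C$. An election system maps each election to a set of winners, which in this paper is nonempty. The system is \emph{neutral} if permuting the candidates in all ballots permutes the winners accordingly. It is \emph{anonymous} if the winners depend only on $C$ and the multiset of ballots.

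As in~\cite{HHR17}, the chair knows in advance the candidates and the names and order of the $n$ voters. The ballots are revealed one at a time. An \emph{online chair with limit $k$} decides irrevocably whether to delete each voter after seeing that voter's ballot and before seeing the next, and never deletes more than $k$ voters. The system is then applied to the remaining voters. We depart from~\cite{HHR17} in taking the ballots to be drawn independently from a distribution $\mu$, independently also of the names. \emph{Impartial culture} is the case in which $\mu$ is uniform.

\begin{definition}\label{def:shield}
An election system is \emph{$(k(n),\tau(n))$-shielded} if there is a randomized polynomial-time algorithm that on input $1^n$ generates a list of $n$ voter names, and for which the following holds. Take any candidate sets $C_n$ with $2\le |C_n|\le\tau(n)$, any ballot distributions $\mu_n$, and any efficient online chair with limit $k(n)$. Then, except with negligible probability over the names,
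\begin{enumerate}
\item if nobody is deleted, there is a sole winner with probability at least $1-1/\tau(n)$, and
\item the distribution of the winner set under the chair is within distance $1/\tau(n)$ of its distribution when nobody is deleted.
\end{enumerate}
\end{definition}

The chair's circuits may depend on $C_n$ and $\mu_n$, and they receive the names as input. The first condition excludes systems in which everyone always wins. The second says that the chair gains almost nothing toward any goal. For a neutral shielded system under impartial culture, each of $m$ candidates wins with probability $1/m\pm O(1/\tau)$ whatever an efficient chair does.

\subsection{Cryptographic Tools}\label{s:crypto}

An \emph{indistinguishability obfuscator}~\cite{BGI12} is a randomized polynomial-time algorithm $\obf$ that maps $1^n$ and a circuit to a circuit computing the same function. We suppress the argument $1^n$. The requirement is that $\obf(P_n)\approx\obf(P'_n)$ whenever $P_n$ and $P'_n$ have the same polynomial size and compute the same function. Jain, Lin, and Sahai~\cite{JLS21} construct such obfuscators from well-studied assumptions.

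Let $\lambda=\lambda(n)\le n$, and let $g$ be an injective polynomial-time function. We say that $g$ is \emph{secure at length $\lambda$} if efficient circuits invert it on a uniformly random $\lambda$-bit input with only negligible probability. If $g$ is one-way, it is secure at length $\lceil n^{c}\rceil$ for each $c\in(0,1)$. We call $g$ \emph{subexponentially secure} if, for some $\eta>0$ and all large $\ell$, circuits of size $2^{\ell^\eta}$ invert it on $\ell$-bit inputs with probability at most $2^{-\ell^\eta}$. It is then secure at every length $\lambda\geq(\log n)^{2/\eta}$.

A \emph{lock for} $f\in\{0,1\}^\lambda$ is a triple $(g(f),r,f\cdot r)$, where $r\in\{0,1\}^\lambda$ is uniform and the inner product is taken modulo $2$. A \emph{dud} is a lock for a uniformly random $f$ with its last component flipped. A string $x\in\{0,1\}^\lambda$ \emph{opens} $(y,r,b)$ if $g(x)=y$ and $x\cdot r=b$. By injectivity, a lock for $f$ is opened by $f$ alone, and nothing opens a dud. By the Goldreich--Levin theorem~\cite{GL89}, if $g$ is secure at length $\lambda$, then a lock for a uniformly random string is indistinguishable from a dud.

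Finally, one-way functions yield \emph{puncturable pseudorandom functions}~\cite{GGM86,BW13,BGI14,KPTZ13}. These are polynomial-time functions $F_K:\{0,1\}^{\lambda+1}\to\{0,1\}^\lambda$, with a random key $K$ generated for security parameter $n$, having the following property. From $K$ and any fixed input $v$ one can compute in polynomial time a key $K_v$ that evaluates $F_K$ on all inputs other than $v$, and $(K_v,F_K(v))\approx(K_v,f)$ for an independent uniform $f$.

\section{General Upper and Lower Bounds}

We begin with an upper bound on the number of deletions that an unbounded chair needs. For two goals, the order $\sqrt n$ is that of Aspnes~\cite{Asp98}, and Bar-Joseph and Ben-Or~\cite{BB98} proved a non-online bound for several goals. The following form has a short proof. A \emph{record} lists, for each voter so far, either the ballot or a deletion mark $\bot$. A \emph{goal} is a set of complete records.

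\begin{theorem}\label{thm:general}
Let the $n$ ballots be independent, and let $G_1,\ldots,G_m$ be goals that together contain every complete record. Let $L_c$ be the least probability with which an online chair with limit $k$ misses $G_c$. Then $\prod_{c=1}^m L_c\le e^{-k^2/(2n)}$.
\end{theorem}

\begin{proofs}
Define $L_c(h,\kappa)$ in the same way for a chair who starts from record $h$ with $\kappa$ deletions left. Fix $\theta\ge0$. We show, by induction on the number $N$ of voters still to come, that
\[
\textstyle\prod_c L_c(h,\kappa)\le e^{-\theta\kappa+N\theta^2/2}.
\]
Taking $\theta=k/n$ then gives the theorem. If $N=0$ the product is $0$, and if $\kappa=0$ the bound is at least $1$. Otherwise, put $\Phi=e^{-\theta\kappa+(N-1)\theta^2/2}$ and $w_c=L_c(h\bot,\kappa-1)$. With $b$ denoting the next ballot,
\[
L_c(h,\kappa)=\Ex_b\min\{L_c(hb,\kappa),w_c\}.
\]
By induction, $\prod_c L_c(hb,\kappa)\le\Phi$ for every $b$, and $\prod_c w_c\le e^\theta\Phi$. If $\prod_c w_c\le\Phi$, we are done. So let $\prod_c w_c=e^\sigma\Phi$ with $0<\sigma\le\theta$, and put $z_c(b)=\min\{L_c(hb,\kappa),w_c\}/w_c\in[0,1]$. For every $b$ we have $\sum_c(1-z_c(b))\ge1-\prod_c z_c(b)\ge1-e^{-\sigma}$. Since $z\le e^{z-1}$ for all $z$,
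\[
\textstyle\prod_c L_c(h,\kappa)=e^\sigma\Phi\prod_c\Ex_b z_c(b)\le\Phi\, e^{\sigma-1+e^{-\sigma}}\le\Phi\, e^{\theta^2/2},
\]
as required.
\end{proofs}

\begin{corollary}\label{cor:general}
Let $\cale$ be neutral, and consider impartial culture with $m$ candidates and any voter names.
\begin{enumerate}
\item An online chair with limit $\lceil\sqrt{2mn\ln(1/\epsilon)}\,\rceil$ can make any given candidate a winner with probability at least $1-\epsilon$.
\item If $m$ is fixed and $\cale$ has a polynomial-time winner problem, then this chair runs in polynomial space. If $\cale$ is also anonymous, then the chair runs in polynomial time.
\end{enumerate}
\end{corollary}

\begin{proofs}
Let $G_c$ be the goal that $c$ wins. By neutrality the numbers $L_c$ are equal, which gives the first part. The recurrence for $L_c(h,\kappa)$ can be evaluated in polynomial space. For an anonymous system, $L_c(h,\kappa)$ depends only on $\kappa$, the length of $h$, and the number of times each of the $m!$ ballots occurs in $h$. So dynamic programming evaluates it in polynomial time.
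\end{proofs}

Thus a neutral system with a polynomial-time winner problem can be $(\omega(\sqrt n),\omega(1))$-shielded only if it is not anonymous and $\p\ne\pspace$. We now turn to the lower bound, which is our main result.

\begin{theorem}\label{thm:main}
Assume that an indistinguishability obfuscator and an injective one-way function $g$ exist. There is a neutral election system $\cale$ with a polynomial-time winner problem for which the following hold.
\begin{enumerate}
\item For each $\delta\in(0,1)$, $\cale$ is $(n^{1-\delta},n^{\delta/200})$-shielded.
\item If $g$ is subexponentially secure, then for each $a>0$ there is a $b$ such that $\cale$ is $(n/(\log n)^b,(\log n)^a)$-shielded.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section.

\subsection{The Election System}

A \emph{jury} is a set of indices from $[n]$. A \emph{schedule} is a possibly empty list of \emph{sessions}, each of which is a list of juries.

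The system $\cale$ first determines a schedule. Suppose that the voters' names have the form $\pair{i,\Pi}$, with one common circuit $\Pi$ that has $n$ input bits, and with distinct indices $i\in[n]$. Then $\cale$ runs $\Pi$ on (the characteristic vector of) the set $X\subseteq[n]$ of missing indices, and reads the output as a schedule. If the names or the output are malformed, it uses the empty schedule. The count then has three tiers.
\begin{enumerate}
\item Each jury reports the candidate, if there is one, who has strictly more first places than every other candidate among the jury's members who are present.
\item Each session reports the candidate, if there is one, who is reported by strictly more of its juries than every other candidate.
\item Among the candidates reported by the most sessions, those with the most first places in the whole election win.
\end{enumerate}
Winners can clearly be computed in polynomial time. The schedule depends only on who is present, so $\cale$ is neutral whatever $\Pi$ is. For the same reason $\cale$ is monotone when there are two candidates. Also, a candidate whom every voter ranks first is the sole winner.

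It remains to choose $\Pi$. Throughout, $n$ is large, and $\lambda=\lambda(n)$ is a polynomial-time computable integer such that $\log^2n\le\lambda\le n^{1/149}$ and $g$ is secure at length $\lambda$. Put
\[
R=\lambda^{10},\qquad Q=\lambda^{36},\qquad J=\lambda^{102},\qquad s=\lambda^3,\qquad k=\left\lfloor\frac{n}{2RQJ}\right\rfloor=\left\lfloor\frac{n}{2\lambda^{148}}\right\rfloor .
\]
We have not tried to optimize the exponents. Split the first $2kRQJ$ voters into $R$ consecutive \emph{sessions}. Split each session into $Q$ consecutive \emph{districts}, and each district into $J$ \emph{benches} of $2k$ voters. We identify the voters of a district with $[J]\times[2k]$. Each of our juries will consist of one voter from each bench of one district.

\subsection{Juries That Can Be Recovered from an Attack}

A jury is \emph{struck} if at least $\lambda$ of its members are deleted. We will derive juries from secret strings, in such a way that anyone who strikes many of them gives the secret away.

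\begin{lemma}\label{lem:code}
In time polynomial in $n$ one can sample a description of a polynomial-time map $\Jury$, assigning a jury $\Jury(f,t)\subseteq[J]\times[2k]$ to each $f\in\{0,1\}^\lambda$ and $t\in[Q]$, that has the following property except with negligible probability. Given sets $X_1,\ldots,X_Q\subseteq[J]\times[2k]$, each of size at most $k$, a deterministic polynomial-time \emph{decoder} outputs a list that contains every $f$ for which $|\Jury(f,t)\cap X_t|\ge\lambda$ holds for at least $s$ values of $t$.
\end{lemma}

\begin{proofs}
Let $q$ be a prime with $Q<q\le2Q$, and view $[Q]$ as a subset of $\F_q$. Let $M(Y)\in\F_q[Y]$ be irreducible of degree $\lambda$; it can be found in time polynomial in $q$ and $\lambda$~\cite{Sho90}. Let $w$ be least with $\lambda^w>n$. Then $w\le\lambda$, $\lambda^w\le\lambda n$, and $q^w\le(\lambda n)^{37}$.

View $f$ as a polynomial of degree less than $\lambda$ with coefficients in $\{0,1\}$. Put $f_j=f^{\lambda^j}\bmod M$ for $0\le j<w$, and define the \emph{symbol}
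\[
\sigma(f,t)=(f_0(t),\ldots,f_{w-1}(t))\in\F_q^w .
\]
For each of the polynomially many $\sigma\in\F_q^w$, independently choose a jury $\Gamma(\sigma)$ by picking a uniformly random voter from each bench. Define $\Jury(f,t)=\Gamma(\sigma(f,t))$.

Say that a set $X\subseteq[J]\times[2k]$ \emph{exposes} $\sigma$ if $|\Gamma(\sigma)\cap X|\ge\lambda$. For fixed $\sigma$ and fixed $X$ with $|X|\le k$, a union bound over the sets of $\lambda$ benches shows that this has probability at most $(|X|/2k)^\lambda\le2^{-\lambda}$. So the probability that some $X$ of size at most $k$ exposes $k$ or more symbols is at most $((n+1)q^w2^{-\lambda})^k$. This is negligible, since $\lambda\ge\log^2n$ and $k\ge1$. Assume from now on that no such $X$ exists.

The decoder computes the set $\Sigma$ of all symbols exposed by at least one $X_t$. We have $|\Sigma|<Qk<\lambda^w$. So by linear algebra it finds a nonzero polynomial $T(Z_0,\ldots,Z_{w-1})$ over $\F_q$, of degree less than $\lambda$ in each variable, that vanishes on $\Sigma$. The polynomial
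\[
T^*(Z)=T(Z,Z^\lambda,\ldots,Z^{\lambda^{w-1}})
\]
has degree less than $\lambda^w\le\lambda n$. It is nonzero, since distinct monomials of $T$ yield distinct powers of $Z$. The decoder outputs those roots of $T^*$ in the field $\F_q[Y]/(M)$ that have $0/1$ coefficients. Berlekamp's algorithm~\cite{Ber70} finds all roots deterministically, in time polynomial in $q$, $\lambda$, and the degree.

Suppose that $f$ is as in the statement. Then $T(f_0(Y),\ldots,f_{w-1}(Y))$ vanishes at $s$ points and has degree at most $w(\lambda-1)^2<s$, so it is the zero polynomial. Reducing modulo $M$ gives $T^*(f)=0$. Hence $f$ is on the list.
\end{proofs}

\subsection{The Selector}

The \emph{levels} are $0,1,\ldots,\lambda$. A \emph{label} is a nonempty set of levels, which we encode by $\lambda+1$ bits. For a set $S$ of levels and a level $j$, define the label
\[
S[j]=\{j\}\cup\{j'\in S\mid j'>j\}.
\]
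Given a key $K$ and a set $U$ of \emph{frozen} labels, the \emph{selector} $\Sel_{K,U}$ acts as follows on a set $X\subseteq[n]$ of deleted voters.
\begin{enumerate}
\item If $|X|>k$, return the empty schedule. Otherwise, set $S=\emptyset$.
\item Process the sessions in order. At the start of each, set the level $j$ and a strike counter to $0$. At every moment, the label \emph{in force} is $S[j]$. For $t=1,\ldots,Q$, do the following, where $v$ is the label in force.
\begin{enumerate}
\item Assign the jury $\Jury(F_K(v),t)$ to district $t$ of the session. If this jury is struck by $X$, increase the counter by one.
\item If the counter equals $s$ and $v\notin U$, then $v$ \emph{fires}: increase $j$ by one and reset the counter to $0$. If $j$ now exceeds $\lambda$, then the run \emph{overflows}: stop and return the empty schedule.
\end{enumerate}
After district $Q$, the value of $j$ is the session's \emph{depth}, and $S[j]$ is its \emph{final label}. Replace $S$ by $S[j]$.
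\item A session is \emph{confirmed} if some later session has at least the same depth. Return the schedule made up of the confirmed sessions with their assigned juries.
\end{enumerate}

The depths of the unconfirmed sessions strictly decrease, so there are at most $\lambda+1<R$ of them. Hence, for $|X|\le k$, the output is empty exactly if the run overflows. Since $S[\lambda]=\{\lambda\}$ for every $S$, a run can overflow only if the label $\{\lambda\}$ fires.

The name generator of Definition~\ref{def:shield} samples $\Jury$ and $K$, and computes
\[
\Pi=\obf(\Sel_{K,\emptyset}).
\]
It outputs the names $\pair{1,\Pi},\ldots,\pair{n,\Pi}$ and discards everything else. Before being obfuscated, this circuit and all those in Section~\ref{s:overflow} are padded to one common polynomial size. Frozen labels occur only in the proof.

\subsection{Control without Overflow}

We first show that overflow is the only useful attack, even for an unbounded chair who knows $K$. The \emph{margin} of a list of candidates is the largest number of occurrences of any candidate minus the second largest.

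\begin{lemma}\label{lem:margin}
Let $2\le|C|\le\lambda$, and let $d$ be a positive integer. The margin of $N$ independent samples from any distribution on $C$ is at most $d$ with probability at most $\lambda^3d/\sqrt N$.
\end{lemma}

\begin{proofs}
If the margin is at most $d$, then some two candidates have counts that differ by at most $d$ and sum to at least $N/\lambda$. Fix two candidates, and condition on the sum $H\ge N/\lambda$ of their counts. The first count is then binomial with $H$ trials. We claim that the counts differ by at most $d$ with probability at most $2d/\sqrt H$.

This is trivial if $d>H/2$. Otherwise there are at most $d+1\le2d$ relevant values $x$ of the first count, all in $[H/4,3H/4]$. By Stirling's formula, each has probability at most
\[
\binom Hx\Bigl(\frac xH\Bigr)^{x}\Bigl(1-\frac xH\Bigr)^{H-x}\le\sqrt{\frac{H}{2\pi x(H-x)}}\le\frac1{\sqrt H}.
\]
This proves the claim. Summing over the at most $\lambda^2/2$ pairs proves the lemma.
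\end{proofs}

\begin{lemma}\label{lem:fair}
For each $C$ with $2\le|C|\le\lambda$ and each ballot distribution $\mu$, there is a distribution $\mathcal I$ on one-element subsets of $C$ with the following property. Fix any coins of the name generator and any online chair with limit $k$. Let $\omega$ be the probability that $\Sel_{K,\emptyset}$ overflows on the set of voters that the chair deletes. Then the distribution of the winner set is within distance $7/\lambda+\omega$ of $\mathcal I$.
\end{lemma}

\begin{proofs}
Run step~2 of the selector alongside the election. If it overflows, assign to each remaining district the jury made up of the first voter of each bench. A district's jury is then determined by the deletions in earlier districts. As the chair is online, the jury is fixed before any ballot of its district is revealed. Therefore the $RQJ$ ballots drawn for the jurors, including those that are then deleted, are independent with distribution $\mu$.

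Define the \emph{ideal count} on these ballots. Each jury reports the candidate with the most first places among all $J$ of its members. Each session reports the most frequent of its $Q$ jury reports. The ideal winner is the most frequent of all $R$ session reports. Ties are broken by a fixed order on $C$. The distribution $\mathcal I$ of the ideal winner does not depend on the chair or on the generator's coins.

At each tier, the items being counted are independent and identically distributed. Call the ideal count \emph{clear} if every jury has margin greater than $\lambda$, every session has margin greater than $4\lambda^4$, and the final margin is greater than $2\lambda$. By Lemma~\ref{lem:margin}, it fails to be clear with probability at most
\[
RQ\,\frac{\lambda^4}{\sqrt J}+R\,\frac{4\lambda^7}{\sqrt Q}+\frac{2\lambda^4}{\sqrt R}=\frac1\lambda+\frac4\lambda+\frac2\lambda=\frac7\lambda .
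\]

Suppose that the ideal count is clear and that there is no overflow. A jury that is not struck loses fewer than $\lambda$ members, so it makes its ideal report. In each session at most $s$ juries are struck at each level, so at most $(\lambda+1)s\le2\lambda^4$ are struck in all. Each of these reduces the lead of the session's ideal choice by at most $2$. So every session in the schedule makes its ideal report. Finally, at most $\lambda+1\le2\lambda$ sessions are left out of the schedule. Hence the ideal winner is the sole winner under $\cale$.
\end{proofs}

\subsection{Hardness of Causing an Overflow}\label{s:overflow}

The \emph{parent} of a label $u$ with $|u|\ge2$ is the label $u\setminus\{\min u\}$. The next lemma is the reason for the rule about confirmed sessions.

\begin{lemma}\label{lem:parent}
Let $u\in U$ have parent $v$. Then in no run of $\Sel_{K,U}$ is a session with final label $v$ confirmed.
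\end{lemma}

\begin{proofs}
Let $j=\min u$, so that $j<\min v$. A session with final label $v$ has depth $\min v$ and leaves $S=v$. At that point, the elements of $S$ greater than $j$ are exactly the elements of $v$.

Consider any session that starts with this property. It has $S[j]=u$. Since $u$ cannot fire, the session has depth at most $j$. It therefore leaves the elements of $S$ greater than $j$ unchanged, and the property persists. By induction, all later sessions have depth at most $j<\min v$.
\end{proofs}

\begin{lemma}\label{lem:overflow}
For every efficient $A$, the probability that $A(\Pi)$ outputs a set $X$ with $|X|\le k$ on which $\Sel_{K,\emptyset}$ overflows is negligible.
\end{lemma}

\begin{proofs}
Say that $X$ \emph{breaks} a circuit if $|X|\le k$ and the circuit returns the empty schedule on $X$. Given a circuit, one can efficiently run $A$ on it and test whether the result breaks it. So it suffices to show that $\Pi$ is indistinguishable from a random circuit that no set breaks. By Lemma~\ref{lem:code} and averaging, we may fix a map $\Jury$ for which the decoder is correct. We will freeze a random label, then its parent, and so on until we reach $\{\lambda\}$.

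\medskip\noindent
{\bf Step 1: Freezing a random label.}
Let $u_0$ be uniformly random among the labels that contain $\lambda$. We show that
\begin{equation}\label{eq:plant}
\obf(\Sel_{K,\emptyset})\approx\obf(\Sel_{K,\{u_0\}}).
\end{equation}
For a lock or dud $L$, let $P[K,L]$ be the selector that treats a label $v$ as frozen exactly if $\lambda\in v$ and the $\lambda$-bit characteristic vector of $v\setminus\{\lambda\}$ opens $L$. If $L$ is a dud, then $P[K,L]$ computes the same function as $\Sel_{K,\emptyset}$. If $L$ is a lock for the vector of $u_0\setminus\{\lambda\}$, which is a uniformly random string, then it computes the same function as $\Sel_{K,\{u_0\}}$. So (\ref{eq:plant}) follows from two uses of the security of $\obf$, with one use of the indistinguishability of locks and duds between them.

\medskip\noindent
{\bf Step 2: Freezing a parent.}
Fix a set $U$ of at most $\lambda+1$ labels, and a label $u\in U$ whose parent $v$ is not in $U$. We show that
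\begin{equation}\label{eq:spread}
\obf(\Sel_{K,U})\approx\obf(\Sel_{K,U\cup\{v\}}).
\end{equation}
Let $P'[K_v,L]$ be the following circuit, which contains the punctured key $K_v$ in place of $K$. It behaves as $\Sel_{K,U}$ does, except when $v$ comes into force in a session. (This happens at most once per session, since the level never decreases within a session.) At that point it runs the decoder on the sets $X_1,\ldots,X_Q$ of deleted voters in the $Q$ districts of that session. These sets have size at most $k$, because step~1 of the selector has been passed. There are two cases.
\begin{description}
\item[Case 1:] Some string on the decoder's list opens $L$. The circuit uses this string in place of $F_K(v)$ for the session.
\item[Case 2:] No string on the list opens $L$. The circuit assigns fixed default juries to the session's remaining districts, and ends the session with depth $\min v$ and final label $v$.
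\end{description}

Suppose first that $L$ is a lock for $F_K(v)$. We claim that $P'[K_v,L]$ computes the same function as $\Sel_{K,U}$. Compare the two on a session that they both start with the same $S$, and in which $v$ comes into force. In Case~1 the string that opens $L$ is $F_K(v)$, so they treat the session identically. In Case~2, $F_K(v)$ is not on the list. By Lemma~\ref{lem:code}, fewer than $s$ of the juries $\Jury(F_K(v),t)$ are struck in this session. So $v$ does not fire in $\Sel_{K,U}$, and the session has final label $v$ there too. By induction on the sessions, the two circuits agree on all depths and on whether the run overflows. Their juries differ only in sessions with final label $v$. By Lemma~\ref{lem:parent}, those sessions are not output. This proves the claim.

Suppose next that $L$ is a dud. Then Case~2 always applies, so every session in which $v$ comes into force has final label $v$. The same is true of $\Sel_{K,U\cup\{v\}}$. Again the two circuits agree on all depths and on overflow, and by Lemma~\ref{lem:parent} the sessions in which their juries differ are not output. So they compute the same function.

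With $f$ a uniform string independent of $K$, we now have
\begin{align*}
\obf(\Sel_{K,U})
&\approx\obf(P'[K_v,\text{ a lock for }F_K(v)])&&\text{by the security of }\obf\\
&\approx\obf(P'[K_v,\text{ a lock for }f])&&\text{by the security of }F\text{ punctured at }v\\
&\approx\obf(P'[K_v,\text{ a dud}])&&\text{as locks and duds are indistinguishable}\\
&\approx\obf(\Sel_{K,U\cup\{v\}})&&\text{by the security of }\obf .
\end{align*}
This proves (\ref{eq:spread}).

\medskip\noindent
{\bf Step 3: Reaching the top.}
Starting from $u_0$ and repeatedly taking parents, we reach $\{\lambda\}$ in at most $\lambda$ steps. Let $U^*$ be the set of labels on this path, including both ends. One use of (\ref{eq:plant}) and at most $\lambda$ uses of (\ref{eq:spread}) give $\Pi\approx\obf(\Sel_{K,U^*})$. The growing number of steps causes no difficulty. If a test had inverse-polynomial advantage for infinitely many $n$, then for each such $n$ it would have inverse-polynomial advantage either in (\ref{eq:plant}) or in one instance of (\ref{eq:spread}) for one fixed $u_0$. Our assumptions concern circuits, so that instance can be hardwired, giving a contradiction.

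Since $\{\lambda\}\in U^*$, the selector $\Sel_{K,U^*}$ never overflows. Hence no set breaks $\obf(\Sel_{K,U^*})$.
\end{proofs}

\begin{proofs}[Proof of Theorem~\ref{thm:main}]
We show that $\cale$ is $(k,\lambda/15)$-shielded. Take an efficient online chair with limit $k$, and let $\nu(n)$ be the overall probability that its deletions cause an overflow. The ballots and the chair's coins are independent of $\Pi$. So we can fix them without lowering this probability, and we obtain an efficient $A$ as in Lemma~\ref{lem:overflow}. Thus $\nu$ is negligible. By Markov's inequality, except with the negligible probability $\lambda\nu$ over the generator's coins, the probability $\omega$ in Lemma~\ref{lem:fair} is at most $1/\lambda$. The distribution of the winner set is then within distance $8/\lambda$ of $\mathcal I$.

If nobody is deleted, no jury is struck and $\omega=0$. So in that case the distribution is within $7/\lambda$ of $\mathcal I$, and in particular there is a sole winner with probability at least $1-7/\lambda$. The triangle inequality gives the second condition of Definition~\ref{def:shield}.

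For part~1, take $\lambda=\lceil n^{\delta/150}\rceil$. For large $n$ we have $k\ge n^{1-\delta}$ and $\lambda/15\ge n^{\delta/200}$. (If $\delta$ is irrational, use a slightly smaller rational in the definition of $\lambda$.) For part~2, let $\eta$ be as in Section~\ref{s:crypto}, and let $a'\ge\max\{a+1,2,2/\eta\}$ be an integer. Take $\lambda=\lceil\log n\rceil^{a'}$ and $b=148a'+1$.
\end{proofs}

The shield does not come from ignoring what the electorate wants. Suppose that one candidate's probability of being ranked first exceeds every other's by at least $1/\lambda$. By Hoeffding's inequality, except with negligible probability every jury reports that candidate in the ideal count. So that candidate wins with probability $1-O(1/\lambda)$ against every efficient chair with limit $k$.

\section{Non-Online Control}

Lemma~\ref{lem:fair} relies on each jury being fixed before its ballots are seen. We now show that no construction can do without the online restriction. A \emph{non-online} chair sees all ballots before deleting any, as in~\cite{BTT92}.

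\begin{theorem}\label{thm:offline}
Let $\cale$ be any neutral election system with a polynomial-time winner problem, and fix $\epsilon\in(0,1)$. There is a randomized polynomial-time non-online chair that, for any voter names and two candidates under impartial culture, makes a given candidate a winner with probability at least $1-\epsilon$. It deletes at most $k_\epsilon=10\sqrt{2n\ln(2/\epsilon)}$ voters.
\end{theorem}

\begin{proofs}
Call the candidates $+$ and $-$, with $+$ the given one, so that the ballots form a uniform $x\in\{+,-\}^n$. We define chairs $A_0,A_1,\ldots$, where $A_0$ deletes nobody and $A_{j+1}$ uses the coins of $A_j$ together with fresh ones. Fix the coins of $A_j$. Let $B$ be the set of all $x$ on which $A_j$ fails, and let $\alpha_j=|B|/2^n$. Membership in $B$ can be tested by running $A_j$. Outside $B$, the chair $A_{j+1}$ copies $A_j$, so $\alpha_{j+1}\le\alpha_j$. We show that if $\alpha_j\ge\epsilon/2$, then $A_{j+1}$ can succeed on a uniformly random $x\in B$ with probability at least $1/3$.

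For a prefix $h$ of a member of $B$, let $p(h)$ be the probability that the next ballot is $+$ in a uniformly random member of $B$ that extends $h$. Define a random pair $(x,y)$ from independent uniform $\xi_1,\ldots,\xi_n\in[0,1]$ by
\[
x_i=+\iff\xi_i<p(x_{<i}),\qquad\qquad y_i=+\iff1-\xi_i<p(y_{<i}).
\]
Both $x$ and $y$ are uniform on $B$, and $(y,x)$ has the same distribution as $(x,y)$. Let $X=\{i\mid x_i=y_i\}$. After $X$ is deleted, the elections $x$ and $y$ differ exactly by an exchange of the two candidates. By neutrality, $+$ wins at least one of them. By symmetry, deleting $X$ makes $+$ win the election $x$ with probability at least $1/2$.

Given the earlier ballots, $x_i=y_i$ has probability $|p(x_{<i})+p(y_{<i})-1|$. The uniform distribution on $B$ has relative entropy $\ln(1/\alpha_j)$ with respect to the uniform distribution on $\{+,-\}^n$. So the chain rule and Pinsker's inequality give $\sum_i2\,\Ex(p(x_{<i})-\frac12)^2\le\ln(1/\alpha_j)$. By the Cauchy--Schwarz inequality,
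\[
\textstyle\Ex|X|\le2\sum_i\Ex|p(x_{<i})-\frac12|\le\sqrt{2n\ln(1/\alpha_j)}\le k_\epsilon/10 .
\]
Hence, with probability at least $1/2-1/10=2/5$, deleting $X$ both succeeds and respects the limit.

It remains to sample $y$ efficiently from $x$. For $i=1,\ldots,n$, the chair estimates $p(x_{<i})$ and $p(y_{<i})$ by testing random completions of these prefixes for membership in $B$. It then draws $y_i$ from its conditional distribution given $x_i$ under the displayed rule, with the estimates in place of the true values. (If this is undefined, $y_i$ is arbitrary.) It deletes $X$ if $|X|\le k_\epsilon$, and otherwise deletes nobody.

To bound the error, let $\zeta=1/(200n)$. Call a prefix \emph{rare} if a uniform completion of it lies in $B$ with probability less than $\zeta\alpha_j$. In the exact pair, each of $x_{<i}$ and $y_{<i}$ is rare with probability at most $\zeta$. For a prefix that is not rare, polynomially many completions give an estimate within $\zeta$ of the true value, except with probability $\zeta$. If both estimates are that accurate, the distribution of $(x_i,y_i)$ is within $3\zeta$ of the exact one. Indeed, each of the two is close to the rule that uses both estimates: the chair's differs from it only in the marginal of $x_i$, by at most $\zeta$, and the exact one differs from it by at most $2\zeta$. Summing over $i$, the chair's pair is within distance $7n\zeta<1/15$ of the exact pair. So the chair succeeds with probability at least $2/5-1/15=1/3$.

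Thus, whenever $\alpha_j\ge\epsilon/2$, the conditional expectation of $\alpha_{j+1}$ is at most $2\alpha_j/3$. Together with $\alpha_{j+1}\le\alpha_j$, this gives $\Ex\,\alpha_j\le\epsilon/2+(2/3)^j$, which is at most $\epsilon$ for some $j=O(\log(2/\epsilon))$. Each stage multiplies the running time by a polynomial, and the number of stages is constant. So $A_j$ runs in polynomial time.
\end{proofs}

Combining our three results gives a single distribution of elections on which the different kinds of chair are far apart.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, fix $\delta,\epsilon\in(0,1)$, and consider the system $\cale$ with its generated names, two candidates, and impartial culture. A given candidate can be made a winner with probability at least $1-\epsilon$, using $O(\sqrt n)$ deletions, both by an unbounded online chair and by an efficient non-online chair. For every efficient online chair with $n^{1-\delta}$ deletions, that candidate wins with probability $1/2\pm O(n^{-\delta/200})$.
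\end{corollary}

\section{Conclusions and Open Questions}

We have shown, under cryptographic assumptions, that computational complexity can protect typical elections from online control by deleting voters. It raises the number of deletions that a neutral system can withstand from order $\sqrt n$ to $n^{1-\delta}$, and under a stronger assumption to $n/\mathrm{polylog}(n)$. No such gain is possible against a non-online chair, for an anonymous system, or, by~\cite{EMM20}, against an attacker who can rewrite ballots.

Our system shows what is possible and is not meant for use. Its parameters are enormous, and whoever generates the names must be trusted to discard the key. Can a shield be obtained without a trusted setup, or from assumptions weaker than obfuscation? Can a constant fraction of deletions be tolerated? It would also be interesting to know what protection is possible when different voters have different ballot distributions, and whether a system that is used in practice can have even a weak form of the shield.

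\end{document}
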